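\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title{Sub-Poissonian level spacing statistics of classically integrable
quantum systems without the Berry-Robnik independence assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By assuming independent spectral components, Makino and Tasaki obtained
three types of level spacing statistics, distinguished by a function
$\bar\mu(S)$. We prove their formula, with no such assumption, for a
particle in a box of dimension $f\ge3$ with a separable white-noise
potential. We determine $\bar\mu$ for every box and almost every sample of
the potential. In terms of the free levels $\sum_ja_jn_j^2$, one has
Case 1 (Poissonian) if the $a_j$ are not commensurate;
Case 2 ($0<\bar\mu(+\infty)<1$) if they are commensurate and either $f\ge5$,
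or $f=4$ with a square discriminant; and Case 3 (sub-Poissonian) otherwise.
For the cube in three dimensions, the spacing distribution decays as
$\exp[-(\kappa+o(1))S/\log S]$. In Cases 2 and 3, the spectrum cannot be an
independent superposition of infinitesimal components.
\end{abstract}

The fluctuations of highly excited energy levels, measured in units of the
mean spacing, carry information on the underlying classical motion. Berry and
Tabor \cite{BT} argued that a generic integrable system has the spacing
distribution $P(S)=e^{-S}$, whereas chaotic systems are expected to follow
random matrix theory \cite{BGS}.

Rigorous support for the Poisson law was given by Sinai \cite{Sinai} and
Major \cite{Major} for lattice points near a rough random curve. The Poisson
pair correlation was proved for Diophantine rectangular tori by Eskin,
Margulis and Mozes \cite{EMM} in two dimensions and by Kim, Marklof and
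Welsh \cite{KMW} in three. Less is known about the laws which replace the
Poisson law when it fails.

A general form for such laws was proposed by Makino and Tasaki
\cite{MT1,MT2}. Following Berry and Robnik \cite{BR}, they regarded the
spectrum as a superposition of independent components of vanishing weight.
For the probability $E(S)$ that an interval of length $S$ is free of levels,
they obtained
\begin{equation}
E(S)=\exp\left[-\int_0^S(1-\bar\mu(\sigma))\,d\sigma\right],
\label{MT}
\end{equation}
with a non-decreasing function $0\le\bar\mu\le1$. Their Cases 1, 2 and 3 are
defined by $\bar\mu(+\infty)=0$, $0<\bar\mu(+\infty)<1$ and
$\bar\mu(+\infty)=1$. In the last, called sub-Poissonian, $E(S)$ decays more
slowly than any exponential.

This theory was extended to the number variance by Makino, Minami and Tasaki
\cite{MMT} and to all counting probabilities by Makino and Minami \cite{MM}.
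Independence remains a hypothesis in these works, and $\bar\mu$ enters as a
parameter. Their example of Case 3 is the square billiard, whose growing
degeneracies \cite{CK} give $\bar\mu\equiv1$, so that $P(S)$ collapses to a
delta function at $S=0$. To our knowledge, no integrable Schr\"odinger
operator has been shown to belong to Case 3 with a spacing distribution of
unit mean.

In this paper, we derive Eq.~(\ref{MT}) from the Schr\"odinger equation for a
family of separable systems in which all three cases occur. We decide the
case of every member of the family, and find the rate of the sub-Poissonian
decay. The limit law is built from the local densities of a quadratic form.
These were recently used by Lutsko \cite{Lutsko} to describe the new levels
of a point scatterer on the cubic torus, which repel each other and have
bounded spacings.

Consider the Hamiltonian
\begin{equation}
H=\sum_{j=1}^f\left[-\frac{\partial^2}{\partial q_j^2}+V_j(q_j)\right],
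\qquad 0\le q_j\le\ell_j,
\label{H}
\end{equation}
with Dirichlet boundary conditions, under the following two conditions:
\begin{itemize}
\item Assumption (i): $f\ge3$. The sides $\ell_j>0$ are arbitrary.
\item Assumption (ii): $V_j=\gamma_jb_j'$, where $\gamma_j>0$ and the $b_j$
are independent Brownian bridges on $[0,\ell_j]$. That is, $V_j$ is a white
noise with its spatial mean removed.
\end{itemize}
Each term of $H$ is defined by the form
$\int[\psi'^2-\gamma_jb_j(\psi^2)']\,dq$ on $H_0^1$, and has simple
eigenvalues $\lambda_{j,1}<\lambda_{j,2}<\cdots$ \cite{FN}. The $f$ terms
commute. The classical limit at high energy is the integrable billiard in the
box, whose eigenfunctions are approached by those of $H$ (see
Eq.~(\ref{pert})).

Put $a_j=(\pi/\ell_j)^2$ and $Q(n)=\sum_ja_jn_j^2$. Let
$\bar N(\epsilon)\propto\epsilon^{f/2}$ be the volume of
$\{n\in\mathbb R_+^f:Q(n)\le\epsilon\}$, and let $\bar\rho=\bar N'$. The
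positive levels are unfolded by $x=\bar N(\epsilon)$ into a sequence
$x_1\le x_2\le\cdots$. We write $\epsilon(x)$ for the inverse map, and
$\cN(U)$ for the number of $x_i$ in a set $U$. Let $g$ be the centered
Gaussian density of variance $s^2=\sum_j\gamma_j^2/(2\ell_j)$.

We call the box \emph{rational} if all ratios $a_i/a_j$ are rational. We then
choose the unit of length so that the $a_j$ are integers, and put
$\Delta=a_1\cdots a_f$. Let $z$ have the Haar distribution on
$\hat\Z=\prod_p\Z_p$, so that its residues modulo powers of different primes
are uniform and independent. Let $u$ be uniform on $[0,1]$ and independent of
$z$. Define
\begin{gather}
D_p(z)=\lim_{l\to\infty}p^{l(1-f)}\,
\#\{n\bmod p^l:Q(n)\equiv z\bmod p^l\},\qquad D=\prod_pD_p,\notag\\
\Lambda=\sum_{h\in\Z}g(u-h)\,D(z+h).
\label{Lambda}
\end{gather}
For a box which is not rational, we put $\Lambda=1$. The average over $(z,u)$
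is denoted by $\langle\cdot\rangle$.

Our main result is the following. \emph{Under Assumptions (i) and (ii), fix
any sample of the potential outside a set of probability zero, and let $x$ be
uniform on $[0,X]$. As $X\to+\infty$, the point process $\{x_i-x\}$ converges
weakly to the Poisson process with the random constant density $\Lambda$. The
empirical distribution of $x_{i+1}-x_i$ also converges weakly, and}
\begin{equation}
E(S)=\langle e^{-S\Lambda}\rangle,\qquad
P(S)=\langle\Lambda^2e^{-S\Lambda}\rangle,\qquad
1-\bar\mu(S)=\frac{\langle\Lambda e^{-S\Lambda}\rangle}
{\langle e^{-S\Lambda}\rangle}.
\label{main}
\end{equation}
We shall see that $\langle\Lambda\rangle=1$, so that $P$ has unit mass and
unit mean. The derivative $\bar\mu'(S)$ is the variance of $\Lambda$ under
the weight $e^{-S\Lambda}$. Hence Eq.~(\ref{MT}) holds with a non-decreasing
$\bar\mu$. Averages of spacing laws over a fluctuating density have been used
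phenomenologically \cite{AM}; here the law of the density is derived.

In what follows, we first prove Eq.~(\ref{main}), and then deduce the
classification and the tail formulas (\ref{tail3}) and (\ref{tail4}). We write
$e(t)=e^{2\pi it}$. The letters $c,C$ denote positive constants which may
depend on the system and change from line to line.

We begin with a criterion for Eq.~(\ref{main}). Call an array $(\eta_{j,n})$
\emph{regular} if $\eta_{j,n}=O(n)$ and the levels
\begin{equation}
\epsilon_n=Q(n)+\sum_{j=1}^f\eta_{j,n_j},\qquad n\in\{1,2,\dots\}^f,
\label{levels}
\end{equation}
satisfy, for each finite union $U$ of intervals with rational endpoints,
\begin{equation}
\lim_{X\to\infty}\frac1X\bigl|\{x\in[0,X]:\cN(x+U)=0\}\bigr|
=\langle e^{-|U|\Lambda}\rangle .
\label{void}
\end{equation}
The growth condition gives the Weyl law $x_i/i\to1$, and this extends
Eq.~(\ref{void}) to arbitrary endpoints. By Kallenberg's criterion
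\cite{Kal}, weak convergence to a simple point process follows from the
convergence of these void probabilities and of the mean number of points in
each interval. For $U=(0,S]$ and $X=x_{M+1}$, the ratio in Eq.~(\ref{void})
is
\[
\frac1X\sum_{i\le M}(x_{i+1}-x_i-S)_++o(1).
\]
The sum is convex in $S$, so its one-sided derivatives converge as well. The
fraction of spacings larger than $S$ therefore tends to
$\langle\Lambda e^{-S\Lambda}\rangle$.

It thus suffices to show that $(\lambda_{j,n}-a_jn^2)$ is almost surely
regular. Regularity is a Borel condition. It is unaffected by a change of
finitely many entries, since such a change involves only $O(X^{1-1/f})$ of
the levels below $X$.

\emph{First, we reduce the problem to an array of independent Gaussian
variables.} First-order perturbation theory is not enough for this, because
its error is not small compared with the mean spacing of $H$. We compare the
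two probability laws instead.

Consider one coordinate, rescaled so that $\ell=\pi$. Let
$\phi_n=\sqrt{2/\pi}\sin nq$ and $V_{mk}=\int V\phi_m\phi_k\,dq$. The
diagonal elements $V_{nn}=-\pi^{-1}\int V\cos2nq\,dq$ are independent
centered Gaussians of variance $\gamma^2/(2\ell)$. All $V_{mk}$ are Gaussian
with bounded variance, so that almost surely
\begin{equation}
|V_{mk}|\le C(mk)^\delta,\qquad\delta=1/20,
\label{Vmk}
\end{equation}
with $C$ depending on the sample. The same bound then holds for $V+W$,
uniformly for $W$ in a bounded subset of $L^2$.

Let $\sum c_m\phi_m$ be a normalized eigenfunction whose eigenvalue obeys
$|\lambda-n^2|\le n/2$. Since it lies in $H_0^1$, the sum
$Z=\sum m^\delta|c_m|$ is finite. The equation
$(\lambda-m^2)c_m=\sum_kV_{mk}c_k$ gives
\begin{equation}
\sum_{m\ne n}m^\delta|c_m|
\le CZ\sum_{m\ne n}\frac{m^{2\delta}}{|m^2-n^2|}\le Cn^{3\delta-1}Z .
\label{Z}
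\end{equation}
If $\lambda=n^2\pm n/2$, the term $m=n$ obeys the same bound, which forces
$Z=0$ for large $n$. These two points are thus not eigenvalues for any of the
potentials $tV$, $0\le t\le1$. By continuity in $t$,
$|\lambda_n-n^2|<n/2$. For the corresponding eigenfunction $\psi_n$,
Eq.~(\ref{Z}) gives $Z\le2n^\delta|c_n|$, and its left side is
$O(n^{4\delta-1}|c_n|)$. Using also the equation with $m=n$, we obtain
\begin{equation}
r_n\equiv\lambda_n-n^2-V_{nn}=O(n^{-3/4}),\qquad
\|\psi_n^2-\phi_n^2\|_{L^2}=O(n^{-3/4}),
\label{pert}
\end{equation}
with the same uniformity in $W$. Related expansions are given in
Ref.~\cite{DJY}.

We now use the Ramer-Kusuoka theorem in the form given by \"Ust\"unel and
Zakai \cite{UZ}. Let $F$ be a measurable map from a Wiener space into its
Cameron-Martin space. Suppose that, for almost every $V$, the map
$W\mapsto F(V+W)$ is Fr\'echet differentiable on the Cameron-Martin space,
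with a derivative $F'$ continuous in the Hilbert-Schmidt norm. Restrict the
Wiener measure to the set where $1+F'(V)$ is invertible. Then its image under
$V\mapsto V+F(V)$ is absolutely continuous with respect to the Wiener measure.

Here the Cameron-Martin space consists of the $L^2$ functions of mean zero.
Take
\[
F_M(V)=-2\sum_{n>M}r_n(V)\cos2nq .
\]
Then $(V+F_M(V))_{nn}=\lambda_n(V)-n^2$ for all $n>M$. The simple eigenvalue
$\lambda_n(V+W)$ is analytic in $W$ with gradient $\psi_n^2$, so that $r_n$
has gradient $\psi_n^2-\phi_n^2$. By Eq.~(\ref{pert}), the series for $F_M$
and for $F_M'$ converge uniformly on bounded sets of $W$, and
\[
\|F_M'(V)\|_{\rm HS}^2\le2\pi\sum_{n>M}\|\psi_n^2-\phi_n^2\|_{L^2}^2
\longrightarrow0\quad\mbox{as}\quad M\to+\infty .
\]
The theorem therefore applies, and almost every $V$ has
$\|F_M'(V)\|_{\rm HS}<1$ for some $M$. We apply it to the $f$ coordinates
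together. Consider a Borel set of arrays which is invariant under finite
changes and has probability zero for the array $((V_j)_{nn})$. Taking the
union over $M$, we see that it has probability zero for
$(\lambda_{j,n}-a_jn^2)$ too.

From now on, we may thus take the $\eta_{j,n}$ in Eq.~(\ref{levels}) to be
independent centered Gaussians of variance $\gamma_j^2/(2\ell_j)$. The growth
condition then holds almost surely, and $\epsilon_n$ has the density
$g(\epsilon-Q(n))$.

\emph{Second, we determine the expected density of the unfolded levels,}
\[
L(\epsilon)=\frac1{\bar\rho(\epsilon)}\sum_ng(\epsilon-Q(n)).
\]
We use the circle method on the real line, in the manner of Davenport and
Heilbronn \cite{Vau}. Let $\cT_K$ be the finite set of $\tau$ with
$|\tau|\le K+1$ for which every $a_j\tau$ is rational with denominator at
most $K$. Let $G(\tau)$ be the mean of the periodic function $e(\tau Q(n))$
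on $\Z^f$, and put
\[
L_K(\epsilon)=\sum_{\tau\in\cT_K}\hat g(\tau)G(\tau)e(-\tau\epsilon),
\qquad\hat g(t)=e^{-2\pi^2s^2t^2}.
\]
We claim that
\begin{equation}
\limsup_{X\to\infty}\frac1X\int_0^X
|L(\epsilon(x))-L_K(\epsilon(x))|\,dx\le CK^{-1/4}.
\label{ap}
\end{equation}

Let $T=\epsilon(X)$. The Fourier transforms of
$e^{-\epsilon/T}\sum_ng(\epsilon-Q(n))$ and of
$e^{-\epsilon/T}\bar\rho(\epsilon)L_K(\epsilon)1_{\epsilon>0}$ are
\[
I(t)=\hat g\Bigl(t+\frac i{2\pi T}\Bigr)\prod_j\theta_j(t),\qquad
I_K(t)=T^{f/2}\sum_{\tau\in\cT_K}\hat g(\tau)G(\tau)\Gamma(T(t-\tau)),
\]
where
\[
\theta_j(t)=\sum_{n\ge1}e^{-a_jn^2/T}e(a_jn^2t),\qquad
\Gamma(v)=\prod_j\int_0^\infty e^{-a_j(1-2\pi iv)y^2}dy .
\]
Note that $|\hat g(t+i/2\pi T)|\le C\hat g(t)$ and
$|\Gamma(v)|\le C(1+|v|)^{-f/2}$. Since $dx=\bar\rho\,d\epsilon$ and
$X\propto T^{f/2}$, the Schwarz inequality and Plancherel's theorem reduce
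Eq.~(\ref{ap}) to
\begin{equation}
\limsup_{T\to\infty}T^{1-f}\int|I-I_K|^2dt\le CK^{-1/2}.
\label{L2}
\end{equation}

By Dirichlet's theorem, write $a_jt=k_j/m_j+\beta_j$ with $(k_j,m_j)=1$,
$m_j\le\sqrt T$ and $|\beta_j|\le1/(m_j\sqrt T)$. Poisson summation and the
bound $\sqrt{2/m}$ for normalized Gauss sums give the standard estimate
\begin{equation}
|\theta_j(t)|\le C\sqrt T\,[m_j(1+T|\beta_j|)]^{-1/2}.
\label{theta}
\end{equation}
Summing over the fractions, we find on every unit interval
\begin{equation}
\int|\theta_j|^\nu dt\le CT^{\nu/2-1}\sum_mm^{1-\nu/2}\le CT^{\nu/2-1}
\qquad(\nu>4).
\label{moment}
\end{equation}

Fix $Y\ge K$, and consider the arcs $|t-\tau|\le Y/T$, $\tau\in\cT_K$. On
each arc, we split the $\theta_j$ into residue classes and replace the sums
by integrals. Both $I$ and $I_K$ are then equal to
$T^{f/2}[\hat g(\tau)G(\tau)\Gamma(T(t-\tau))+o(1)]$, so the arcs do not
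contribute to Eq.~(\ref{L2}). Outside the arcs,
$\int|I_K|^2dt\le C_KT^{f-1}Y^{1-f}$.

If $|t|\le K$ lies outside the arcs and $T$ is large, then
$m_j(1+T|\beta_j|)>K\min(1,a_j)$ for some $j$. Otherwise all the points
$k_j/(m_ja_j)$ would be within $K/T$ of $t$. They belong to a finite set
independent of $T$, so they would coincide and lie in $\cT_K$. We use
Eq.~(\ref{theta}) for one factor $|\theta_j|$ with this $j$. For the remaining
factors we use H\"older's inequality and Eq.~(\ref{moment}) with
$\nu=2f-1\ge5$. This bounds the corresponding part of $\int|I|^2dt$ by
$CK^{-1/2}T^{f-1}$. The range $|t|>K$ gives at most $Ce^{-cK^2}T^{f-1}$, by
Eq.~(\ref{moment}) with $\nu=2f$. Letting $T\to\infty$ and then $Y\to\infty$
proves Eq.~(\ref{L2}).

If the box is not rational, then $\cT_K=\{0\}$ and $L_K=1$. If it is
rational, $\cT_K$ increases to $\Q$, and $|G(k/m)|\le Cm^{-f/2}$ for
$(k,m)=1$. The series $\sum G(\tau)e(-\tau z)$, taken over $\tau\bmod1$ with
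denominator a power of $p$, therefore converges uniformly. By orthogonality
of characters, its sum is $D_p(z)$. In particular,
\begin{equation}
\langle D_p\rangle=1,\qquad
|D_p(z)-D_p(z')|\le Cp^{-l/2}\quad\mbox{if}\quad z\equiv z'\bmod p^l .
\label{cont}
\end{equation}
Since $\sum_{\tau\bmod1}|G(\tau)|^2\le C\sum m^{1-f}<\infty$, the martingale
$\prod_{p\le y}D_p$ converges to $D$ almost everywhere and in $L^2$. The
functions $e(-\tau(z+u))$, $\tau\in\Q$, form an orthonormal basis, and
Eq.~(\ref{Lambda}) becomes
\begin{equation}
\Lambda=\sum_{\tau\in\Q}\hat g(\tau)G(\tau)e(-\tau(z+u))
=\lim_{K\to\infty}L_K(z+u)\quad\mbox{in }L^2 .
\label{Fourier}
\end{equation}
The term $\tau=0$ gives $\langle\Lambda\rangle=1$. The term $\tau=1$ shows
that $\Lambda$ is not constant.

The expected value of $\cN(x+U)$ is $\nu(x)=\int_{x+U}L(\epsilon(x'))dx'$.
Because $\epsilon'(x)\to0$, Eq.~(\ref{ap}) allows us to replace $\nu(x)$ by
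$|U|L_K(\epsilon(x))$ with a mean error $O(K^{-1/4})$. Also, $\epsilon(x)$ is
equidistributed modulo any period of $L_K$. We apply the bounded Lipschitz
function $\nu\mapsto e^{-\max(\nu,0)}$ and let $K\to\infty$. For every box,
the result is
\begin{equation}
\lim_{X\to\infty}\frac1X\int_0^Xe^{-\nu(x)}dx=\langle e^{-|U|\Lambda}\rangle .
\label{mix}
\end{equation}

\emph{Third, we show that the levels of a single sample are locally
Poissonian with the density $L$.} Write $n\sim m$ if $n_j=m_j$ for some $j$.
The level $\epsilon_n$ is independent of the family
$\{\epsilon_m:m\not\sim n\}$. For a bounded set $W$ of energies, put
$p_n={\bf P}(\epsilon_n\in W)$. The Chen-Stein bound of Arratia, Goldstein
and Gordon \cite[Theorem 1]{AGG} states that
\begin{equation}
\Bigl|{\bf P}(\mbox{no level in }W)-e^{-\sum p_n}\Bigr|
\le\sum_{n\sim m}p_np_m
+\sum_{n\sim m,\ n\ne m}{\bf P}(\epsilon_n,\epsilon_m\in W).
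\label{CS}
\end{equation}
For $n\ne m$, the covariance matrix of $(\epsilon_n,\epsilon_m)$ has its
eigenvalues between $\min_j\gamma_j^2/(2\ell_j)$ and $2s^2$. Let $\tilde g$
be the centered Gaussian density of variance $2s^2$, and put
$\tilde p_n=\int_W\tilde g(\epsilon-Q(n))d\epsilon$. The right side of
Eq.~(\ref{CS}) is then at most $C\sum_{n\sim m}\tilde p_n\tilde p_m$.

The number of lattice points in a fixed ellipse dilated by $\sqrt t$ differs
from its area by $O(1+t^{1/3})$ \cite{Kra}. Fixing $m_j$ and summing over
$f-3$ further indices, we obtain
\[
\#\{m:m\sim n,\ t\le Q(m)\le t+1\}\le C(1+t)^{(f-3)/2+1/3}.
\]
Take $x,x'\in[X,2X]$, and let $W$ correspond to $x+U$, to $x'+U$, or to their
union. Then $W$ lies at energies of order $T=\epsilon(X)$, and has length
$O(T^{1-f/2})$. Hence $\sum_{m\sim n}\tilde p_m\le CT^{-1/6}$ for every $n$,
and the error in Eq.~(\ref{CS}) is at most $CT^{-1/6}\sum_n\tilde p_n$. The
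average of $\sum_n\tilde p_n$ over $x$ and $x'$ is bounded, because
$\#\{n:Q(n)\le t\}=O(t^{f/2})$.

Put $\xi(x)=1_{\{\cN(x+U)=0\}}-e^{-\nu(x)}$. When $x+U$ and $x'+U$ are
disjoint, we apply Eq.~(\ref{CS}) to the three sets above, and the main terms
in ${\bf E}[\xi(x)\xi(x')]$ cancel. The other pairs $(x,x')$ have measure
$O(X)$. Therefore, for $1<\vartheta\le2$,
\[
{\bf E}\left[\frac1X\int_X^{\vartheta X}\xi(x)dx\right]^2
\le CT^{-1/6}+CX^{-1}\le CX^{-1/(3f)} .
\]
This is summable along $X=\vartheta^k$, so that almost surely
$\int_0^{\vartheta^k}\xi\,dx=o(\vartheta^k)$. Since $|\xi|\le1$, we get
$\limsup|X^{-1}\int_0^X\xi\,dx|\le\vartheta-1$. Letting $\vartheta\to1$ along
a sequence and using Eq.~(\ref{mix}), we obtain Eq.~(\ref{void}) almost
surely for each of the countably many $U$. This completes the proof of
Eq.~(\ref{main}).

By Eq.~(\ref{main}), $1-\bar\mu(+\infty)$ is the essential infimum of
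$\Lambda$. This leads to the following classification, which does not depend
on the strengths $\gamma_j$:
\begin{itemize}
\item Case 1, $\bar\mu(+\infty)=0$: This occurs exactly when the box is not
rational. Then $P(S)=e^{-S}$.
\item Case 2, $0<\bar\mu(+\infty)<1$: This occurs exactly when the box is
rational and either $f\ge5$, or $f=4$ and $\Delta$ is a square.
\item Case 3, $\bar\mu(+\infty)=1$: This occurs exactly when the box is
rational and either $f=3$, or $f=4$ and $\Delta$ is not a square. As
$S\to+\infty$, each of the three quantities $1-\bar\mu(S)$,
$-S^{-1}\log E(S)$ and $-S^{-1}\log P(S)$ has the form
\begin{align}
&\frac{\kappa+o(1)}{\log S}&&(f=3),\label{tail3}\\
&\exp\left[-(1+o(1))
\left(\frac{3\log\log S}{8\sqrt2\,\alpha s}\right)^{2/3}\right]&&(f=4).
\label{tail4}
\end{align}
Here $0<\kappa<\infty$ is given by Eq.~(\ref{kappa}), and $\alpha>0$ is the
measure of the set on which $D_*=\prod_{p|2\Delta}D_p$ is positive.
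\end{itemize}

Case 1 follows from Eq.~(\ref{Fourier}), since $\Lambda$ is constant only for
a box which is not rational. To prove the rest, let the box be rational, and
call a prime $p$ \emph{good} if $p\nmid2\Delta$. For such $p$, Hensel's lemma
gives
\[
D_p(z)=p^{1-f}\#\{n\not\equiv0\bmod p:Q(n)\equiv z\bmod p\}
+p^{2-f}D_p(z/p^2),
\]
where the last term is present only if $p^2|z$. We insert the classical count
of solutions over a finite field \cite[Theorems 6.26 and 6.27]{LN}. With the
Legendre symbol $(\frac\cdot p)$, this gives $D_p>0$ and
\begin{equation}
\begin{array}{ll}
|D_p-1|\le\frac1p,\quad
D_p(z)=1+\frac1p\bigl(\frac{-\Delta z}p\bigr)\ \mbox{ if }p\nmid z&(f=3),\\[4pt]
D_p(z)=1+\frac1p\bigl(\frac\Delta p\bigr)1_{p|z}+O(p^{-2})&(f=4),\\[4pt]
D_p(z)=1+O(p^{-3/2})&(f\ge5).
\end{array}
\label{local}
\end{equation}
The function $D_*$ is continuous with mean one, so it exceeds $1/2$ on some
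residue class. Consequently, for all $(z,u)$,
\begin{equation}
\sum_hg(u-h)D_*(z+h)\ge c .
\label{bad}
\end{equation}
If $f\ge5$, or if $f=4$ and $\Delta$ is a square, Eq.~(\ref{local}) bounds
the product over the good primes from below. Then $\Lambda\ge c$. Since
$\Lambda$ has mean one and is not constant, we have Case 2.

In the remaining situations, long gaps come from energies at which many small
primes reduce $D$ together. A similar effect of small primes governs the
extreme values of $L(1,\chi)$ \cite{GS}. Here all the neighbors $z+h$ must be
controlled at once. For $y>2\Delta$, define
\[
\Lambda_y=\sum_hg(u-h)\prod_{p\le y}D_p(z+h),\qquad
m(y)=\min_{z,u}\Lambda_y .
\]
By Eqs.~(\ref{local}) and (\ref{bad}) and Mertens' theorem, we have
$c/\log y\le m(y)\le1$, and every product of $D_p$ over a set of primes
$p\le y$ is $O(\log y)$. For good $p$, the variables $\log D_p$ are
independent, are $O(1/p)$, and have mean $O(p^{-2})$. Hoeffding's inequality
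gives, for fixed $\delta>0$ and large $y$,
\begin{equation}
{\rm Prob}\Bigl(\Bigl|\sum_{p>y}\log D_p\Bigr|>\delta\Bigr)\le2e^{-c\delta^2y}.
\label{Hoef}
\end{equation}
We apply this to each $z+h$ with $|h|\le y$. The terms with $|h|>y$
contribute less than $y^{-1/2}$ to $\Lambda_y$, so that
\begin{equation}
E(S)\le\exp\bigl[-Se^{-\delta}(m(y)-y^{-1/2})\bigr]+Cye^{-c\delta^2y}.
\label{upper}
\end{equation}

For a lower bound, let $(z_0,u_0)$ minimize $\Lambda_y$. Require that
$|u-u_0|\le1/y$ and that, for each $p\le y$, $z\equiv z_0$ modulo the least
power of $p$ exceeding $y^4$. Each modulus is at most $y^5$, and there are
$O(y/\log y)$ primes, so this event has probability at least $e^{-Cy}$. On it,
Eq.~(\ref{cont}) shows that every factor $D_p(z+h)$ is within $O(y^{-2})$ of
$D_p(z_0+h)$. Hence $\Lambda_y\le m(y)+y^{-1/2}$ for large $y$. Jensen's
inequality, applied to the average over the primes $p>y$, gives
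\begin{equation}
E(S)\ge\langle e^{-S\Lambda_y}\rangle
\ge\exp\bigl[-S(m(y)+y^{-1/2})-Cy\bigr].
\label{lower}
\end{equation}
Put $\Phi=-\log E$. Taking $y=S\log S$ in Eq.~(\ref{upper}) and
$y=S/\log^2S$ in Eq.~(\ref{lower}), we obtain
\begin{equation}
(1-o(1))\,m(S\log S)\le\frac{\Phi(S)}S\le(1+o(1))\,m(S/\log^2S).
\label{squeeze}
\end{equation}

The function $\Phi$ is concave and increasing, with $\Phi(0)=0$ and
$\Phi(S)\le S$. Thus, with $S_1=S\log^2S$,
\[
\frac{\Phi(S_1)}{S_1}-\frac1{\log^2S}\le\Phi'(S)=1-\bar\mu(S)\le\frac{\Phi(S)}S .
\]
The Schwarz inequality and $\Lambda^2e^{-\Lambda}\le1$ give
\[
(1-\bar\mu(S))^2E(S)\le P(S)\le E(S-1).
\]
In view of these bounds and Eq.~(\ref{squeeze}), it only remains to show that
$m(S)$ has the form (\ref{tail3}) or (\ref{tail4}).

Let $f=3$. Since $D_p\ge1-1/p$, the positive ratio
$m(y)/\prod_{p\le y}(1-1/p)$ is non-decreasing in $y$. We show that it is
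bounded. By Weil's bound \cite{LN}, any prescribed pattern of $k$ consecutive
nonzero Legendre symbols occurs $2^{-k}p+O(k\sqrt p)$ times modulo $p$. For
every large $p$, we can therefore choose $z\bmod p$ so that $-\Delta(z+h)$ is
a non-residue for all $|h|\le\frac15\log p$. For this $z$, and for all $y$,
\[
\prod_{p\le y}\frac{D_p(z+h)}{1-1/p}
\le C\prod_{p\le e^{5|h|}}\frac{p+1}{p-1}\le C(1+|h|)^2 .
\]
The right side is summable against $g(u-h)$. The ratio thus converges, and
Mertens' theorem shows that
\begin{equation}
\kappa=\lim_{y\to\infty}m(y)\log y
\label{kappa}
\end{equation}
exists and is finite and positive. This proves Eq.~(\ref{tail3}).

Let $f=4$, with $\Delta$ not a square. Let $\mathcal P$ be the set of good
primes $p\le y$ with $(\frac\Delta p)=-1$. Mertens' theorem for arithmetic
progressions gives
\[
R\equiv\sum_{p\in\mathcal P}\frac1p=\frac12\log\log y+O(1).
\]
A large prime divides at most one of the relevant $z+h$, so the total $R$
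must be shared among them. For large $A$, put $J=s\sqrt{2A}$ and
\[
\Omega(A)=\int_{-J}^J\Bigl(A-\frac{h^2}{2s^2}\Bigr)dh
=\frac{4\sqrt2}3\,sA^{3/2}.
\]
Each $D_p$ is invariant under multiplication by squares of units, and hence is
locally constant on $\Z_p\setminus\{0\}$. Given $\delta>0$, there is
therefore a modulus such that $D_*$ is constant on each residue class, apart
from a fraction at most $\delta$ of the classes. Let $c_\delta$ be the least
positive one of these constants. Uniformly in $z$, the sum of $A-h^2/2s^2$
over $|h|\le J$ is then at least $(\alpha-\delta-o(1))\Omega(A)$ when
restricted to $D_*(z+h)\ge c_\delta$. It is at most
$(\alpha+\delta+o(1))\Omega(A)$ when restricted to $D_*(z+h)>0$.

To bound $m(y)$ from above, define $A$ by $(\alpha+2\delta)\Omega(A)=R$. Take
$u=0$, and fix $z$ arbitrarily at the primes dividing $2\Delta$. To the
$|h|\le J$ with $D_*(z+h)>0$, assign disjoint sets
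$\mathcal P_h\subset\mathcal P$ with
$\sum_{p\in\mathcal P_h}1/p\ge A-h^2/2s^2$. This can be done successively for
large $y$, since each set need overshoot by less than one. Impose $p|z+h$ for
$p\in\mathcal P_h$, and average $\Lambda_y$ over the coordinates of $z$ at all
unassigned good primes. Equations (\ref{cont}) and (\ref{local}) give
\[
m(y)\le C(2J+1)e^{-A}+C\sum_{|h|>J}g(h)\le CJe^{-A}.
\]

For the opposite bound, now put $A=-\log m(y)$, which tends to infinity. At a
minimizing point $(z,u)$, let $w_h$ be the sum of $1/p$ over the
$p\in\mathcal P$ dividing $z+h$. Each term of $\Lambda_y$ is at most $e^{-A}$.
By Eq.~(\ref{local}),
\[
w_h\ge A-\frac{h^2}{2s^2}-C_\delta(1+|h|)
\quad\mbox{if}\quad D_*(z+h)\ge c_\delta .
\]
On the other hand,
\[
\sum_{|h|\le J}w_h\le\sum_{p\in\mathcal P}\frac1p\Bigl(1+\frac{2J+1}p\Bigr)
\le R+CJ .
\]
Hence $(\alpha-\delta-o(1))\Omega(A)\le R$. As $\delta$ is arbitrary, the two
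bounds show that $\alpha\,\Omega(-\log m(y))\sim\frac12\log\log y$. This
proves Eq.~(\ref{tail4}), and completes the classification.

We remark that, for a rational box, Eq.~(\ref{MT}) holds although the
hypothesis from which it was first derived is false. Suppose that the
limiting process were a weak limit of superpositions of independent
stationary components whose densities tend uniformly to zero. By Khinchin's
theorem on null arrays \cite{Kal}, its number of levels in $(0,S]$ would be
infinitely divisible. Dividing by $S$ and letting $S\to\infty$, so would be
$\Lambda$. A non-constant, non-negative, infinitely divisible variable
stochastically dominates a positive multiple of a Poisson variable, which
would give $\langle e^{\Lambda^2}\rangle=\infty$. However, Eq.~(\ref{Hoef})
holds for all $f\ge3$, and shows that $D\le C\log y$ outside a set of
probability $2e^{-cy}$. Thus $\langle e^{tD^2}\rangle<\infty$ for every $t$,
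and $\langle e^{\Lambda^2}\rangle<\infty$ by Jensen's inequality. This is a
contradiction.

The simplest example is the cube, $a_j=1$. It belongs to Case 3 for $f=3$,
and to Case 2 for every $f\ge4$. The deviation from the Poisson law is present
at small spacings as well, since
\[
P(0)=\langle\Lambda^2\rangle
=\sum_{\tau\in\Q}e^{-4\pi^2s^2\tau^2}|G(\tau)|^2>1 .
\]
Because the $V_j$ are independent, this accumulation is not due to a
permutation symmetry of $H$. By the Cameron-Martin theorem, it also survives
the addition of any fixed square-integrable function of mean zero to each
$V_j$.

A second example is a system of $f$ non-interacting spinless fermions in a
single interval with a white-noise potential. Its levels are
$\lambda_{n_1}+\cdots+\lambda_{n_f}$ with $n_1<\cdots<n_f$. The proof applies
with $\bar N$ divided by $f!$, and with $n\sim m$ meaning that the two sets of
indices intersect. Indeed, the omitted tuples with a repeated index contribute
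$O(X^{-1/f})$ to the mean in Eq.~(\ref{ap}), and two different levels have a
correlation coefficient at most $1-1/f$. Three fermions in a disordered wire
therefore have the sub-Poissonian tail (\ref{tail3}), while four or more
belong to Case 2.

The argument has two limitations. For $f=2$, the displacements are only of the
order of the mean spacing, and the error in Eq.~(\ref{CS}) is not small. Also,
a smooth separable potential does not spread the degenerate levels by an
amount of order one. Our results thus do not cover two degrees of freedom,
smooth potentials, or the empty box.

In this paper, we obtained the limiting level statistics of a separable
Schr\"odinger operator with white-noise potentials, for every box of dimension
at least three and for almost every sample. The gap distribution has the
Makino-Tasaki form, with $\bar\mu$ given explicitly by the local densities of
the quadratic form $Q$. Case 1 holds for the boxes which are not rational.
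Among the rational ones, Case 2 holds for $f\ge5$ and for $f=4$ with a square
discriminant, and Case 3 holds for the rest, with the tails (\ref{tail3}) and
(\ref{tail4}). Thus a sub-Poissonian spacing distribution of unit mean does
occur in an integrable quantum system. In these systems it is produced by an
arithmetic fluctuation of the level density, which no superposition of
independent infinitesimal components can reproduce.

\end{document}
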